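# Price and Information Competition with Heterogeneous Consumer Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an oligopoly in which firms design product information and set a price for each signal, while consumers with different search costs visit them in sequence. If some consumers search for free and the weakest seller retains some demand, the market has exactly one symmetric equilibrium. This holds for every number of firms, with no smoothness or shape restriction on match values or search costs. In that equilibrium firms reveal every match value above production cost. When matches are simply good or bad, uniform prices give the same outcome. For identical products, the theorem yields uniqueness in the unit-demand model of Stahl (1996) with an arbitrary search cost distribution, and a single inequality characterizes the equilibrium prices. The equilibrium is continuous in the search cost distribution, but higher search costs can lower prices.

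## 1 Introduction

A consumer who visits a seller learns how well the product suits her and what it costs. The seller has a hand in both. It decides what a trial or demonstration reveals, and it can quote a price once it sees how the trial went. It does so without knowing whether the visitor will compare every rival or buy the first acceptable product.

Hwang and Hwang (2025) isolate the choice of information. Holding prices fixed, they find a continuum of large-market equilibria in which favorable match values are pooled. They compare their results with those of Stahl (1996), who isolates the choice of price. Neither analysis covers firms that make both choices. Nor, to our knowledge, has it been settled whether the pricing problem alone has a determinate answer when some consumers search for free and the rest have arbitrary costs. Does such a market have one equilibrium or many? Does concealment survive flexible prices? What do prices reveal about search costs?

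We address these questions in a market with $n$ firms, a prior $F$ over match values, and a search cost distribution $H$. Both distributions may have atoms, gaps and singular parts. A positive mass of consumers are *shoppers*, who search at no cost.

Our main result is that this market has a unique symmetric equilibrium, and that this equilibrium features full disclosure. The disclosure part is the easy half. At a fixed price, a firm can deter search only by pooling a mediocre match with a good one. A discount does the same job without discarding information.

The difficulty lies in uniqueness. Prices determine who searches, and who searches determines prices. The resulting fixed point has two free boundaries, the best and the worst offer, and the distribution of offers may have infinitely many gaps. We do not solve for these objects. We compare two hypothetical equilibria from the best offer downward, using an exact relation between market shares and search costs. If one of them starts with better offers and lower demand, it keeps both features all the way down. This is impossible, because better offers induce more search and hence weakly more sales.

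For identical products, the same relation reduces equilibrium to one inequality in the price distribution. The inequality also recovers search costs from prices in closed form.

### 1.1 Related Literature

The closest work on information is Hwang and Hwang (2025), whose search environment we adopt, and Boleslavsky and Krasteva (2025), who study shoppers alongside one positive search cost. Both hold prices fixed and obtain partial disclosure. Our Lemma 2 can be read as an integrated form of Hwang and Hwang's decomposition of marginal demand. Hwang, Kim and Boleslavsky (2023) study uniform prices and information without search frictions. With a common positive search cost, hidden information leads to the Diamond (1971) outcome (Whitmeyer, 2020), while publicly posted information can attract visits (Au and Whitmeyer, 2023, 2024). That a convex payoff favors full disclosure is standard (Kamenica and Gentzkow, 2011).

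The closest work on prices is Stahl (1989, 1996). The first paper solves the oligopoly with two search costs; Janssen, Moraga-González and Wildenbeest (2005) treat its unit-demand version with a costly first visit. The second allows general search costs and establishes existence for identical products, so our contribution in that case is uniqueness and the characterization. Gilgenbach (2009) and Chen and Zhang (2011) show that gaps in the price distribution arise with three consumer types. Rob (1985) and Benabou (1993) consider a continuum of firms, the latter with heterogeneous production costs. Moraga-González, Sándor and Wildenbeest (2017a) prove existence for general search costs under nonsequential search. We know of no earlier uniqueness theorem for a finite sequential-search price oligopoly with an unrestricted cost distribution, even for identical products.

Section 2 presents the model, and Section 3 derives demand. Section 4 states the main theorem. Section 5 varies the search costs, Section 6 discusses extensions and limits, and Section 7 concludes. All proofs are in the appendices.

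## 2 Model

There are $n\ge2$ firms and a unit mass of risk-neutral consumers, each wanting at most one unit. The outside option is worth zero. Match values are measured net of production cost, so prices are markups. Values are independent across firms and consumers, with distribution $F$ on $[-1,1]$. Let $\mu$ be the mean, $\underline v$ the lowest point of the support, and $m=1-F(0)>0$ the probability of a positive value.

Each firm commits to an information structure. It observes the realized signal and quotes a price $p>0$, possibly at random. Let $z$ be the consumer's posterior mean. A strategy is then a joint distribution of $(z,p)$ whose first marginal $G$ is a mean-preserving contraction of $F$. We call $x=z-p$ an *offer* if it is nonnegative. If $z-p<0$, the firm makes no offer and never sells.

Consumers visit firms in random order, with free recall. The first visit is free. Every later visit costs $c$, which is private information and has distribution $H$ on $[0,\infty)$. A consumer sees a firm's information structure, signal and price only when she visits. Her beliefs about unvisited firms are unaffected by deviations.

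Shoppers visit every firm. Other consumers buy when indifferent between buying and continuing. A zero offer is preferred to the outside option, and ties between firms are split evenly. A consumer without an offer may randomize if she is indifferent between leaving and continuing. An *equilibrium* is a common firm strategy and a search rule that are mutually optimal, with correct conjectures.

**Assumption 1.** *(a) $\lambda:=H(0)>0$. (b) Either $F(0)>0$ or $H(\mu-\underline v)<1$.*

We maintain this assumption throughout. Part (b) ensures that the weakest seller has some demand. It holds whenever some matches are not worth their production cost. For gross values with full support on $[0,1]$, as in Hwang and Hwang (2025), any production cost in $(0,1)$ suffices. For identical products, $F=\delta_1$, it says only that not everyone is a shopper.

## 3 Preliminary Analysis

### 3.1 Consumers

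For $x\in[0,1]$, let $Q(x)$ be the probability that a firm makes an offer of at least $x$. The gain from one more visit, with offer $x$ in hand, is

$$C(x)=\int_x^1Q(t)\,dt.$$

Write $\hat c=C(0)$. A consumer with $0<c\le\hat c$ has a reservation offer $x(c)$, defined by $C(x(c))=c$. She stops at the first offer of at least $x(c)$ (Weitzman, 1979). A consumer with $c>\hat c$ visits only one firm. Put

$$q(c)=Q(x(c))\ \text{ for }0<c\le\hat c,\qquad q(c)=Q(0)\ \text{ for }c>\hat c.$$

Let $\beta\in[H(\hat c-),H(\hat c)]$ be the share of consumers who keep searching while they have no offer. Any randomization by the indifferent type $\hat c$ generates the same demand as some such $\beta$.

### 3.2 Firms

Define

$$B(q)=\frac{1-(1-q)^n}{nq},\qquad A(q)=qB(q)-q(1-q)^{n-1},$$

with $B(0)=1$. If a consumer stops at each rival with probability $q$, she reaches a given firm with probability $B(q)$. The quantity $nA(q)$ is the probability of at least two successes in $n$ trials, so $A$ is strictly increasing.

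A consumer who does not stop at $x$ buys there only if it is the best offer. This has probability $T(x)$, the average of $(1-t)^{n-1}$ over $t\in[Q(x+),Q(x)]$. The probability that offer $x$ sells is therefore

$$D(x)=\int D^c(x)\,dH(c)-(1-\beta)\Big(B(Q(0))-\frac1n\Big),\qquad
D^c(x)=\begin{cases}T(x)&\text{if }c=0\text{ or }c<C(x),\\ B(q(c))&\text{otherwise.}\end{cases}\tag{1}$$

The last term accounts for consumers who visit only once. Each $D^c$ is nondecreasing. If offers have no atoms, each $D^c$ is also right-continuous, and so is $D$.

The best profit from a posterior mean $z$ is the convex function

$$P(z)=\sup_{x\ge0}\,(z-x)^+D(x).$$

**Lemma 1.** *In every equilibrium:*

*(a) the distribution of offers has no atoms;*

*(b) every positive match value is revealed and receives an offer, so $Q(0)=m$;*

*(c) $P(v)\ge\varepsilon_0v$ for all positive $v\in\operatorname{supp}F$, where $\varepsilon_0>0$ depends only on primitives.*

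The next identity links market shares to search costs. It uses optimal search, but not optimal pricing. Let $X=z-p$.

**Lemma 2.** *If offers have no atoms, then for every $x\in[0,1]$,*

$$\mathbb E\big[(D(X)-D(x))\mathbf 1\{X\ge x\}\big]=A(Q(x))\,H(C(x)-).\tag{2}$$

An offer above $x$ gains over $x$ only among consumers who would search on at $x$. Among those consumers, the gain comes from markets in which at least two firms offer $x$ or more.

### 3.3 Two Benchmark Cases

If everyone is a shopper, then $D=(1-Q)^{n-1}$. Firms then bid in a first-price auction, as in Spulber (1995).

If no one is a shopper, it is an equilibrium to reveal the value, charge all of it, and face no search. This is the Diamond outcome. It can coexist with a continuum of other equilibria (Stahl, 1996), so Assumption 1(a) cannot simply be dropped.

## 4 Equilibrium

**Theorem 1.** *For every $n\ge2$ and all $F$ and $H$ satisfying Assumption 1:*

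*(a) An equilibrium exists.*

*(b) In every equilibrium, firms reveal every positive match value, and offers have no atoms.*

*(c) All equilibria have the same joint distribution of positive match values and prices.*

The only indeterminacy concerns nonpositive values, which never lead to a sale. Full disclosure requires neither a large market nor small search costs.

When a bad match is not worth producing, the firm need not observe the signal.

**Corollary 1.** *Suppose $F$ is supported on $\{v_0,1\}$ with $v_0\le0$. Suppose each firm must choose its price, possibly at random, before the signal is drawn. This game has a unique equilibrium outcome, which is that of Theorem 1.*

**Identical products.** When $F=\delta_1$, the model is the unit-demand version of Stahl (1996). Its equilibrium can be described without reference to demand or profit.

**Proposition 1.** *Let $F=\delta_1$ and $0<H(0)<1$. Exactly one atomless distribution $K$ of prices $p\in(0,1]$ with $\mathbb E[1/p]<\infty$ satisfies*

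$$\frac{\mathbb E\big[(1/p-1/t)^+\big]}{\mathbb E[1/p]}\ \le\ nA(K(t))\;H\big(\mathbb E[(t-p)^+]-\big)\qquad\text{for all }t\in(0,1],\tag{3}$$

*with equality for $K$-almost every $t$. It is the equilibrium price distribution. The average price paid is $1/\mathbb E[1/p]$.*

**Uniqueness.** We outline the argument of Appendix B. Rank offers from best to worst. Let $u(s)$ be the offer of rank $s\in(0,m]$, let $Y(s)=D(u(s))$ be its demand, and let $c(s)=C(u(s))$ be the cost of the consumer who just accepts it. Write $\bar u(s)$ and $\bar Y(s)$ for the averages of $u$ and $Y$ over $[0,s]$. The definition of $C$ and Lemma 2 give, almost everywhere,

$$\bar u'(s)=-\frac{c(s)}{s^2},\qquad \bar Y'(s)=-\frac{A(s)H(c(s)-)}{s^2}.\tag{4}$$

Now take two equilibria. By (4), the difference in their average offers and the difference in their average demands never move in opposite directions. This is all that we use about the shape of $H$.

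Optimal pricing adds a second restriction. Consider a maximal stretch of ranks on which one equilibrium has the lower $c(s)$. If that equilibrium enters the stretch ahead in offers, it leaves behind in demand. If it enters ahead in demand, it leaves behind in offers. Consequently, an equilibrium that starts with better offers and lower demand stays that way. At the last rank, however, better offers mean a higher $\hat c$, more search and weakly higher sales. The remaining initial configurations are excluded by the same two restrictions.

## 5 Comparative Statics

### 5.1 Small Changes in Search Costs

Hwang and Hwang (2025) emphasize that, at fixed prices, a gap in search costs near zero can change the equilibrium sharply. With flexible prices and a mass of shoppers, closing such a gap causes no jump.

**Proposition 2.** *Fix $n$ and $F$. Suppose $H_k\to H$ weakly, all these distributions satisfy Assumption 1, and $\inf_kH_k(0)>0$. Then the equilibrium distributions of positive values and offers converge weakly to the one under $H$.*

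### 5.2 Effect of Higher Search Costs

Uniqueness does not bring monotonicity.

**Proposition 3.** *Let $F=\delta_1$ and $0<\lambda<\Lambda<1$, and fix a sufficiently small $\bar c>0$. Let $H_\kappa$ put masses $\lambda$, $\Lambda-\lambda$ and $1-\Lambda$ on the costs $0$, $\kappa$ and $\bar c$. For every sufficiently small $\kappa>0$, the average price paid, the mean posted price and the highest price are all strictly lower than at $\kappa=0$.*

When some shoppers acquire a small cost, firms stop fighting over them at the lowest prices. Relative to the highest price, the mean price then falls. Since the $\bar c$-consumers tolerate a difference of only $\bar c$ between the two, the highest price must fall as well.

Moraga-González, Sándor and Wildenbeest (2017b) obtain a negative effect of search costs on prices through changes in participation. Here every consumer buys. Related effects with three consumer types appear in Chen and Zhang (2011).

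## 6 Extensions and Discussions

**Private production costs.** Suppose products are identical and worth $1$, and firms have independent private marginal costs. Set $v$ equal to one minus the cost, and let firms with $v\le0$ stay out. This is the pricing game that remains after full disclosure. Lemma 1(a,c) and Appendix B therefore give existence and uniqueness in a finite-firm, unit-demand counterpart of Benabou's (1993) market with heterogeneity on both sides.

**A costly first visit.** If $F(0)>0$, Theorem 1 also holds when the first visit costs $c$. Demand (1) then falls by $(1-\beta)/n$, which does not depend on the offer. Identity (2) is unchanged, total sales still increase with $\beta$, and the bound in Lemma 1(c) uses only shoppers. The proofs apply with no other change.

**Recovering search costs.** Hong and Shum (2006) estimate search costs from prices alone. For a finite oligopoly with identical products, known $n$ and known production cost, (3) gives the relevant map explicitly. At almost every posted price $t$, the share of consumers with costs below $\mathbb E[(t-p)^+]$ equals the left side of (3) divided by $nA(K(t))$.

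**Limits of the result.** Theorem 1 concerns symmetric equilibria with unit demand. Beyond the priors in Corollary 1, it requires that prices can depend on signals. We do not solve the game with a uniform price and a general prior.

## 7 Conclusion

With a mass of shoppers, a sequential search market has a determinate outcome however search costs are distributed. Firms that can price each signal retain consumers through discounts and disclose everything relevant to a sale. The uniqueness result also covers the classical markets with identical products and with private costs. In the first of these, prices reveal search costs through an explicit formula.

## References

Au, P. H., and M. Whitmeyer (2023). Attraction versus persuasion: Information provision in search markets. *Journal of Political Economy* 131.

Au, P. H., and M. Whitmeyer (2024). Attraction via prices and information. arXiv:2402.11754.

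Benabou, R. (1993). Search market equilibrium, bilateral heterogeneity, and repeat purchases. *Journal of Economic Theory* 60.

Boleslavsky, R., and S. Krasteva (2025). Limits of disclosure in search markets. arXiv:2506.06319.

Chen, Y., and T. Zhang (2011). Equilibrium price dispersion with heterogeneous searchers. *International Journal of Industrial Organization* 29.

Diamond, P. (1971). A model of price adjustment. *Journal of Economic Theory* 3.

Gilgenbach, R. (2009). On polarized prices and costly sequential search. Working paper, Southern Methodist University.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3.

Hong, H., and M. Shum (2006). Using price distributions to estimate search costs. *RAND Journal of Economics* 37.

Hwang, D., and I. Hwang (2025). Competitive information disclosure with heterogeneous consumer search. arXiv:2504.04659.

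Hwang, I., K. Kim, and R. Boleslavsky (2023). Competitive advertising and pricing. Working paper.

Janssen, M., J. L. Moraga-González, and M. Wildenbeest (2005). Truly costly sequential search and oligopolistic pricing. *International Journal of Industrial Organization* 23.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101.

Milgrom, P., and R. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10.

Moraga-González, J. L., Z. Sándor, and M. Wildenbeest (2017a). Nonsequential search equilibrium with search cost heterogeneity. *International Journal of Industrial Organization* 50.

Moraga-González, J. L., Z. Sándor, and M. Wildenbeest (2017b). Prices and heterogeneous search costs. *RAND Journal of Economics* 48.

Rob, R. (1985). Equilibrium price distributions. *Review of Economic Studies* 52.

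Spulber, D. (1995). Bertrand competition when rivals' costs are unknown. *Journal of Industrial Economics* 43.

Stahl, D. (1989). Oligopolistic pricing with sequential consumer search. *American Economic Review* 79.

Stahl, D. (1996). Oligopolistic pricing with heterogeneous consumer search. *International Journal of Industrial Organization* 14.

Weitzman, M. (1979). Optimal search for the best alternative. *Econometrica* 47.

Whitmeyer, M. (2020). Persuasion produces the (Diamond) paradox. arXiv:2011.13900.

## Appendix A. Omitted Proofs

Theorem 1(b) follows from Lemma 1. Theorem 1(a,c) and Proposition 2 are proved in Appendix B.

**Proof of Lemma 1.** (a) In equilibrium, prices are almost surely optimal given $z$. At an atom $x$, we have $D(x+)-D(x)\ge\lambda(T(x+)-T(x))>0$. Since prices are positive, a small price cut would be profitable.

(b) Let $I_G(t)=\int(z-t)^+dG(z)$. This function is convex, and $I_G\le I_F$. Let $\nu$ be the second derivative of $P$, a measure on $[0,\infty)$. Full disclosure secures $\int P\,dF$, so optimality requires $\int(I_F-I_G)\,d\nu=0$. Hence $I_F=I_G$ on $\operatorname{supp}\nu$.

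Almost every positive signal receives an offer. This is immediate if $Q(0)=1$. Otherwise $D(0)>0$, so $P(z)>0$ for $z>0$.

Suppose $P$ is affine on an open interval of positive numbers. Every offer optimal for a signal in that interval has demand equal to the slope of $P$. Because of the shoppers, $Q$ is constant on any set where $D$ is constant. By (a), such a set of offers has probability zero. Thus $G$ gives the interval zero mass, and $\operatorname{supp}G\cap(0,1]\subseteq\operatorname{supp}\nu$.

We also have $I_F(0)=I_G(0)$. If $Q(0)<1$, this holds because $P$ has a kink at zero. If $Q(0)=1$, then $G$ is carried by $(0,1]$, and $t_0=\min\operatorname{supp}G$ lies in $\operatorname{supp}\nu$. So $I_F(t_0)=\mu-t_0$, which means that $F$ is carried by $[t_0,1]$. Both sides then equal $\mu$.

On each bounded gap of $\{0\}\cup\operatorname{supp}G$ in $[0,\infty)$, the function $I_G$ is affine. The convex function $I_F\ge I_G$ agrees with it at both ends, so the two coincide. Above the support, both vanish. Therefore $I_F=I_G$ on $[0,\infty)$. Equality in conditional Jensen's inequality, at every rational $t\ge0$, now gives $z=v$ whenever either is positive.

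(c) If $m<1$, put $x_0=0$. Then $D(x_0)\ge\lambda(1-m)^{n-1}$.

If $m=1$, choose $x_0$ with $H(\mu-x_0)<1$, taking $x_0\in[0,\underline v)$ if $\underline v>0$ and $x_0=0$ otherwise. Offers do not exceed values, so $C(x_0)\le\mu-x_0$. Hence $D(x_0)\ge(1-H(\mu-x_0))/n$.

In both cases, offering $x_0$ earns at least a fixed positive multiple of $v$. ∎

**Proof of Lemma 2.** Both sides vanish if $Q(x)=0$. Otherwise, take a consumer with $c<C(x)$. She buys an offer of at least $x$ exactly when some firm makes one. By symmetry,

$$\mathbb E\big[D^c(X)\mathbf 1\{X\ge x\}\big]=\frac{1-(1-Q(x))^n}{n}.$$

Since $D^c(x)=(1-Q(x))^{n-1}$, she contributes $A(Q(x))$ to the left side of (2). For $c\ge C(x)$, demand is constant on $[x,1]$, and the contribution is zero. ∎

**Proof of Corollary 1.** Against any profile, the supremum of unrestricted payoffs is $mP(1)$. Full disclosure with a single price approaches it. So every equilibrium of the restricted game is an equilibrium of the unrestricted game. Conversely, a firm can draw the price prescribed for a good match and quote it to every visitor. This reproduces the equilibrium offers. ∎

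**Proof of Proposition 1.** Take an atomless $K$ with $\mathbb E[1/p]<\infty$, and write $\tilde D(t)=D(1-t)$. Put

$$\Pi=\frac1{n\,\mathbb E[1/p]},\qquad g(t)=\frac\Pi t-\tilde D(t),\qquad M(t)=\int_0^tg\,dK.$$

Each firm sells $1/n$, so $M(1)=0$. Let $\Gamma(t)$ be the right side of (3) minus the left side, divided by $n$. Lemma 2 gives

$$K(t)g(t)-M(t)=\Gamma(t).$$

In equilibrium, $t\tilde D(t)$ equals a positive constant almost surely. Since sales are $1/n$, the expectation $\mathbb E[1/p]$ is finite and the constant is $\Pi$. Thus $g\ge0$, with equality almost surely. Then $M=0$, and (3) follows.

Conversely, suppose (3) holds with equality almost surely. As a function of the quantile $s=K(t)$, the absolutely continuous function $M$ satisfies $sM'=M$ almost everywhere. So $M$ is proportional to $s$, and $M(1)=0$ gives $M=0$. Hence $g=\Gamma/K\ge0$ wherever $K>0$, with equality almost surely. Demand is constant below the lowest price and continuous at it, so lower prices do no better. Thus $K$ is an equilibrium.

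Theorem 1 gives existence and uniqueness. The average price paid is $n\Pi$. ∎

**Proof of Proposition 3.** For $\theta\in[0,1)$ and $s\in(0,1]$, define

$$Y_\theta(s)=\frac{1-\Lambda}{n}+\lambda(1-s)^{n-1}+(\Lambda-\lambda)\begin{cases}B(\theta)&s\le\theta,\\(1-s)^{n-1}&s>\theta.\end{cases}$$

Let the price of rank $s$ be $p_\theta(s)=\Pi_\theta/Y_\theta(s)$, where

$$\Pi_\theta=\bar c\Big/\Big(\frac n{1-\Lambda}-\int_0^1\frac{ds}{Y_\theta(s)}\Big).$$

The number $B(\theta)$ is the average of $(1-s)^{n-1}$ over $[0,\theta]$. By Jensen's inequality, $\Pi_\theta<\Pi_0$ for $\theta>0$. For small $\bar c$, all these prices are therefore at most $1$.

By construction, the highest price exceeds the mean by $\bar c$, so it is the reservation price of the $\bar c$-consumers. Likewise, $p_\theta(\theta)$ is the reservation price for the cost

$$\kappa(\theta)=\int_0^\theta\big(p_\theta(\theta)-p_\theta(s)\big)\,ds.$$

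Under $H_{\kappa(\theta)}$, demand at $p_\theta(s)$ is then $Y_\theta(s)$, so all posted prices earn $\Pi_\theta$. Demand is constant below the support and across its gap, and zero above it. Hence no deviation pays, and this is the unique equilibrium.

The function $\kappa$ is continuous, vanishes at zero, and is positive for $\theta>0$. It therefore takes every small positive value. The three prices in the statement are $n\Pi_\theta$, $n\Pi_\theta/(1-\Lambda)-\bar c$ and $n\Pi_\theta/(1-\Lambda)$. Each is lower than at $\theta=0$. ∎

## Appendix B. Existence and Uniqueness of Equilibrium

Section B.1 derives two bounds for a single equilibrium. Section B.2 uses them to compare two equilibria. Section B.3 proves uniqueness, and Section B.4 proves existence and continuity.

### B.1 Preliminary Analysis

Fix an equilibrium. For $s\in(0,m]$, define

$$v(s)=\sup\{t:\Pr(v\ge t)\ge s\},\qquad u(s)=\sup\{x:Q(x)\ge s\}.$$

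Both functions are nonincreasing and left-continuous. Extend them to $s=0$ by their limits. We have $v(s)>0$ for $s<m$.

Optimal offers are ordered by value. Indeed, if $x$ and $x'$ are optimal for positive values $v>v'$ in the support, revealed preference gives $D(x)\ge D(x')>0$. If $x<x'$, the two demands would be equal, and $x'$ could not be optimal. So value $v(s)$ receives offer $u(s)$. Since $P$ is continuous and $D$ is upper semicontinuous, for every $s\in[0,m]$,

$$(v(s)-x)D(x)\le(v(s)-u(s))Y(s)=P(v(s))\qquad\text{for all }x\in[0,1].\tag{B.1}$$

Lemma 1(c) implies $Y\ge\varepsilon_0$, using left-continuity at $s=m$. It also implies $u(s)<v(s)$ whenever $v(s)>0$.

Put $x(0)=u(0)$ and $q(0)=0$. For $c>\hat c$, put $x(c)=(\hat c-c)/m$. Then $q$ is continuous and nondecreasing, and $x'(c)=-1/q(c)$ for $c>0$. The cost $c(s)=C(u(s))$ is the smallest $c$ with $q(c)=s$. It is left-continuous and strictly increasing in $s$.

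For $c\le\hat c$ and $y\ge0$, define

$$d(c)=D(x(c)),\qquad W(c)=A(q(c))H(c-),\qquad \psi(y)=\int_0^m(Y(t)-y)^+dt.$$

The function $d$ is nonincreasing and left-continuous. By (1), it is also continuous at zero. The definition of $C$ and Lemma 2 give

$$c=\int_0^m(u(t)-x(c))^+dt=q\,\big(\bar u(q)-x(c)\big),\qquad W(c)=\psi(d(c))=q\,\big(\bar Y(q)-d(c)\big),\tag{B.2}$$

where $q=q(c)$. Taking $c=c(s)$ yields (4). With $\bar u(0)=u(0)$ and $\bar Y(0)=Y(0)$, both averages are absolutely continuous on $[0,m]$. At the last rank,

$$m\bar u(m)=\hat c,\qquad m\bar Y(m)=\frac{\beta\,(1-(1-m)^n)+(1-\beta)m}{n}.\tag{B.3}$$

**Lemma 3.** *Let $0\le a<b\le\hat c$.*

*(a) If $a=c(s)$ with $s>0$, then*

$$W(b)-W(a)\ge\frac{s}{q(b)}\cdot\frac{(b-a)\,d(a)}{v(s)-x(b)}.$$

*(b) If $b=c(\tau)$, $v(\tau)>0$ and $d(b)\le y\le d(a)$, then*

$$W(b)-\psi(y)\le\frac{(b-a)\,y}{v(\tau)-x(b)}.$$

*Proof.* (a) By (B.2), $W(b)-W(a)\ge s(d(a)-d(b))$. By (B.1),

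$$(v(s)-x(b))(d(a)-d(b))\ge(x(a)-x(b))\,d(a).$$

Finally, $x(a)-x(b)\ge(b-a)/q(b)$.

(b) For $t\le\tau$, put $\xi(t)=\min\{u(t),x(a)\}$ and $\zeta(t)=\min\{Y(t),y\}$. Then $\zeta(t)\le D(\xi(t))$. So (B.1) gives $(v(\tau)-\xi)\zeta\le(v(\tau)-x(b))d(b)$, and hence

$$(v(\tau)-x(b))(\zeta-d(b))\le(\xi-x(b))\,\zeta\le(\xi-x(b))\,y.$$

Integrate over $[0,\tau]$. By (B.2), the integrals of $\zeta-d(b)$ and $\xi-x(b)$ are $W(b)-\psi(y)$ and $b-a$. ∎

### B.2 Comparing Two Equilibria

Index two equilibria by $1$ and $2$. Call $c$ a *crossing* if $q_1(c)=q_2(c)$, and write $q(c)$ for the common value. The set of crossings is closed and contains $0$ and all large $c$.

A *phase* is a maximal open interval $(a_0,b)$ without crossings. On a phase, one equilibrium $i$ *leads* the other, $j$, meaning that $q_i>q_j$. Put $\sigma=q(a_0)$ and $\tau=q(b)$. Then $\sigma<\tau$ and $b=c_j(\tau)$. Moreover,

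$$a_0<c_i(s)<c_j(s)<b\qquad\text{for }s\in(\sigma,\tau).$$

Write $\Delta_u=\bar u_i-\bar u_j$ and $\Delta_Y=\bar Y_i-\bar Y_j$. By (4), $\Delta_u$ is strictly increasing on $[\sigma,\tau]$, and $\Delta_Y$ is nondecreasing there. By (B.2), at any crossing,

$$x_i(c)-x_j(c)=\Delta_u(q(c)),\qquad d_i(c)-d_j(c)=\Delta_Y(q(c)),\tag{B.4}$$

where the second equality requires both reservation offers to be nonnegative.

Call a phase *regular* if $v(\tau)>0$ and $x_i(b)\ge0$. Every phase with $\tau<m$ is regular. Also,

$$v(\tau)\ge u_i(\tau)\ge x_i(b)=u_j(\tau)+\Delta_u(\tau).$$

So a phase is regular if $\Delta_u(\tau)>0$, or if $\Delta_u(\tau)=0$ and $v(\tau)>0$.

**Lemma 4.** *On a regular phase, there are $e>\Delta_u(\sigma)$ and $y\in[d_j(b),d_j(a_0)]$ such that*

$$-\Delta_Y(\tau)\,\big(v(\tau)-u_i(\tau)\big)\ge e\,d_i(b),\tag{B.5}$$

$$-\Delta_u(\tau)\,y\ge\Delta_Y(\sigma)\,\big(v(\tau)-u_j(\tau)\big).\tag{B.6}$$

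*On any phase, $\Delta_u(\sigma)\ge0$ implies $\Delta_Y(\tau)<0$.*

*Proof.* For $s\in(\sigma,\tau)$, let $a_s=c_i(s)$ and $w=W_i(a_s)>0$. Since $i$ leads,

$$W_j(a_s)\le w\le W_i(b)=W_j(b).$$

There is therefore a unique $y_s$ with $\psi_j(y_s)=w$, and it satisfies $d_j(b)\le y_s\le d_j(a_s)\le d_j(a_0)$.

These bounds imply that $Y_j$ passes the level $y_s$ at some $t\in[\sigma,\tau]$ with $t>0$. Hence

$$t\big(\bar Y_j(t)-y_s\big)=w=\psi_i(d_i(a_s))\ge t\big(\bar Y_i(t)-d_i(a_s)\big).$$

It follows that $d_i(a_s)-y_s\ge\Delta_Y(t)\ge\Delta_Y(\sigma)$.

Apply Lemma 3(a) to $i$ and Lemma 3(b) to $j$, both on $[a_s,b]$. The two bounds concern the same number $W_j(b)-w$, so

$$\frac s\tau\cdot\frac{d_i(a_s)}{v(s)-x_i(b)}\le\frac{y_s}{v(\tau)-x_j(b)}.$$

Let $s\uparrow\tau$. Write $a=c_i(\tau)$, $v=v(\tau)$ and $y=\lim y_s$, a monotone limit. By left-continuity,

$$\frac{d_i(a)}{v-x_i(b)}\le\frac{y}{v-x_j(b)},\qquad y\le d_j(a),\qquad d_i(a)-y\ge\Delta_Y(\sigma).\tag{B.7}$$

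The first inequality rearranges to $(x_j(b)-x_i(b))y\ge(d_i(a)-y)(v-x_j(b))$. With the third inequality and (B.4), this gives (B.6).

For (B.5), apply (B.1) at rank $\tau$ in both equilibria:

$$(v-x_i(b))d_i(b)\le(v-x_i(a))d_i(a),\qquad (v-x_j(a))d_j(a)\le(v-x_j(b))d_j(b).$$

Combined with the first two inequalities in (B.7), these give

$$d_i(b)\,(v-x_j(a))\le d_j(b)\,(v-x_i(a)).$$

If $v\le x_j(a)$, this inequality holds trivially. It is (B.5) with $e=x_i(a)-x_j(a)$. On the phase, $x_i-x_j$ has derivative $1/q_j-1/q_i>0$. Since $a>a_0$, we have $e>\Delta_u(\sigma)$.

Finally, suppose $\Delta_u(\sigma)\ge0$. Then $\Delta_u(\tau)>0$, so the phase is regular, and $e>0$. If $\Delta_Y(\tau)\ge0$, then $d_i(b)\ge d_j(b)=Y_j(\tau)>0$, contradicting (B.5). ∎

**Lemma 5.** *If $u_1(0)\ge u_2(0)$ and $Y_1(0)\ge Y_2(0)$, with one inequality strict, then equilibrium $1$ leads on a phase starting at zero.*

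*Proof.* Let $b=c_2(\tau)$ for small $\tau>0$. For $t\le q_1(b)$, (B.1) implies

$$(v(0)-x_1(b))(Y_1(t)-d_1(b))\ge(u_1(t)-x_1(b))\,d_1(b).$$

Integrate this inequality. For equilibrium $2$, use Lemma 3(b) with $a=0$ and $y=d_2(0)$. We obtain

$$\frac{W_1(b)}b\ge\frac{d_1(b)}{v(0)-x_1(b)},\qquad\frac{W_2(b)}b\le\frac{d_2(0)}{v(\tau)-x_2(b)}.$$

As $\tau\downarrow0$, the right sides tend to $Y_i(0)/(v(0)-u_i(0))$ for $i=1,2$, and the first limit is strictly larger. So $W_1(b)>W_2(b)$, and thus $q_1(b)>\tau$, for all small $\tau$. For small $c>0$, take $\tau=q_2(c)$. Then $b\le c$, so $q_1(c)>q_2(c)$. ∎

There may be infinitely many phases, so we need a quantitative form of Lemma 4. Define

$$\alpha=\bar u_1-\bar u_2,\qquad\gamma=\bar Y_2-\bar Y_1.$$

Let $Z$ be the set of crossings with $q(c)<m$. On $Z$, put $\pi(c)=P_1(v(q(c)))$ and $\delta(c)=d_1(c)$. Both are positive and nonincreasing, and $\delta\ge\varepsilon_0$. With $\alpha$ and $\gamma$ evaluated at $q(c)$, set

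$$\Theta_\alpha=\frac{\alpha^+}{\pi}-\alpha^-\delta^2,\qquad\Theta_\gamma=\frac{\gamma^+}{\delta^2}-\gamma^-\pi,\qquad\Theta=\min\{\Theta_\alpha,\Theta_\gamma\}.$$

Here $\alpha^+$ and $\alpha^-$ denote the positive and negative parts. For fixed $\alpha$ and $\gamma$, lowering $\pi$ or $\delta$ cannot lower either expression.

**Lemma 6.** *$\Theta$ is nondecreasing on $Z$.*

*Proof.* First take a phase with both endpoints in $Z$. It is regular. Subscripts $\sigma$ and $\tau$ will denote values at its start and end.

Suppose $1$ leads. Then $\alpha$ increases, so $\Theta_\alpha$ does not fall. Since $v(\tau)-u_1(\tau)=\pi_\tau/Y_1(\tau)$, (B.5) gives

$$\gamma_\tau\ge\alpha_\sigma\,\frac{\delta_\tau Y_1(\tau)}{\pi_\tau},\qquad\text{where }\delta_\tau\le Y_1(\tau)\le\delta_\sigma.$$

If $\alpha_\sigma\ge0$, then $\gamma_\tau/\delta_\tau^2\ge\alpha_\sigma/\pi_\sigma$. If $\alpha_\sigma<0$, then $\gamma_\tau\pi_\tau\ge\alpha_\sigma\delta_\sigma^2$. In either case, $\Theta_\gamma(b)\ge\Theta_\alpha(a_0)$.

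Suppose $2$ leads. Then $\Theta_\gamma$ does not fall. Now $b=c_1(\tau)$, so $v(\tau)-u_1(\tau)=\pi_\tau/\delta_\tau$, and (B.6) gives

$$\alpha_\tau\ge\gamma_\sigma\,\frac{\pi_\tau}{y\,\delta_\tau},\qquad\text{where }\delta_\tau\le y\le\delta_\sigma.$$

If $\gamma_\sigma\ge0$, then $\alpha_\tau/\pi_\tau\ge\gamma_\sigma/\delta_\sigma^2$. If $\gamma_\sigma<0$, then $\alpha_\tau\delta_\tau^2\ge\gamma_\sigma\pi_\sigma$. In either case, $\Theta_\alpha(b)\ge\Theta_\gamma(a_0)$.

So $\Theta$ does not fall across any such phase.

Now fix $c<c'$ in $Z$. Up to $c'$, the weights $\pi$ and $\delta$ are bounded above and away from zero, and their decline can only raise $\Theta$. Hence there is a constant $L$ such that, for all crossings $r<r'$ in $[c,c']$,

$$\Theta(r')-\Theta(r)\ge-L\int_{q(r)}^{q(r')}\big(|\alpha'|+|\gamma'|\big)\,ds.$$

Remove finitely many phases from $[c,c']$, and apply this bound to the remaining intervals. Then let the removed family increase to all phases in $[c,c']$. The total error tends to $L$ times the integral over ranks that lie in no phase's range $[\sigma,\tau]$. At such ranks $c_1(s)=c_2(s)$, so $\alpha'=\gamma'=0$ almost everywhere by (4). Therefore $\Theta(c')\ge\Theta(c)$. ∎

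### B.3 Proof of Theorem 1(c)

If $\hat c_1>\hat c_2$, then $\beta_1\ge\beta_2$. Sales in (B.3) are nondecreasing in $\beta$. By this observation and its mirror image,

$$\alpha(m)\,\gamma(m)\le0.\tag{B.8}$$

If $v(m)=0$, then $u_1(m)=0$ and $Y_1(s)\to D_1(0)>0$ as $s\uparrow m$. Applying (B.1) with $x=0$ then gives

$$\frac{u_1(s)}{v(s)}\le1-\frac{D_1(0)}{Y_1(s)}\longrightarrow0.\tag{B.9}$$

We distinguish three cases at the top rank.

**Case 1: $\alpha(0)=\gamma(0)=0$.** Lemma 6 gives $\alpha,\gamma\ge0$ at every crossing in $Z$. Exchanging the labels gives the reverse inequalities. Any phase would therefore start with $\Delta_u=\Delta_Y=0$. Since $\Delta_Y$ cannot fall on a phase, this contradicts the last statement of Lemma 4.

So $q_1=q_2$ everywhere. As $x_1(0)=x_2(0)$ and $x_i'=-1/q_i$, we get $x_1=x_2$. The offer distributions coincide. Value $v(s)$ is then sold at the same price $v(s)-u(s)$ in both equilibria, as claimed.

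It remains to exclude the other two cases.

**Case 2: $\alpha(0)\gamma(0)\le0$, with the two not both zero.** After relabeling, the hypothesis of Lemma 5 holds. A phase then starts with $\Delta_u\ge0$ and $\Delta_Y\ge0$. This again contradicts Lemma 4.

**Case 3: $\alpha(0)\gamma(0)>0$.** After relabeling, both are positive. By Lemma 6, there is $\varepsilon>0$ such that, at every crossing in $Z$ with rank $s$,

$$\alpha(s)\ge\varepsilon P_1(v(s))\ge\varepsilon\varepsilon_0v(s),\qquad\gamma(s)\ge\varepsilon\varepsilon_0^2.\tag{B.10}$$

Suppose these ranks accumulate at $m$. If $v(m)>0$, then (B.10) contradicts (B.8). If $v(m)=0$, note that $\alpha(s)=x_1(c)-x_2(c)\le u_1(s)$ at such a crossing. Then (B.10) contradicts (B.9).

So $Z$ has a largest element. A phase with $\tau=m$ starts there, with $\alpha(\sigma)>0$ and $\gamma(\sigma)>0$.

If $1$ leads on this phase, then $\alpha(m)>0$, and Lemma 4 gives $\gamma(m)>0$. This contradicts (B.8). So $2$ leads. Then $\gamma(m)>0$, and (B.8) implies $\Delta_u(m)=-\alpha(m)\ge0$. If the phase were regular, (B.6) would give $\Delta_u(m)<0$. Hence it is not regular, which forces $v(m)=0$ and $\Delta_u(m)=0$. We are left with

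$$\hat c_1=\hat c_2=c_1(m)=c_2(m),\qquad D_2(0)-D_1(0)=\gamma(m)>0.$$

For $s\in(\sigma,m)$, let $a=c_2(s)$ and $b=c_1(s)$, so that $a<b$. Lemma 3 gives

$$W_2(b)-W_2(a)\ge\frac sm\cdot\frac{(b-a)\,d_2(a)}{v(s)},\qquad W_1(b)-W_1(a)\le\frac{(b-a)\,d_1(a)}{v(s)-u_1(s)}.$$

As $s\uparrow m$, we have $d_i(a)\to D_i(0)$. By (B.9), for all $s$ close enough to $m$,

$$W_2(b)-W_1(b)\ge W_2(a)-W_1(a).\tag{B.11}$$

Start from such a rank $s_0$, and define recursively

$$a_k=c_2(s_k),\qquad b_k=c_1(s_k),\qquad s_{k+1}=q_2(b_k).$$

Then $s_k<s_{k+1}<m$. For $k\ge2$, we have $b_{k-2}<a_k\le b_{k-1}$, and so $q_1(a_k)\le s_{k-1}$. Put $h_k=H(b_k-)\in[\lambda,1]$ and $J_k=A(s_{k+1})-A(s_k)>0$. Inequality (B.11) yields

$$J_kh_k\ge\big(A(s_k)-A(q_1(a_k))\big)H(a_k-)\ge J_{k-1}h_{k-2}.$$

Thus $J_kh_kh_{k-1}$ is nondecreasing, and $J_k$ is bounded away from zero. But $\sum_kJ_k\le A(m)$. This contradiction excludes Case 3. ∎

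### B.4 Proof of Theorem 1(a) and Proposition 2

**Finite approximations.** Let $X_k\subset[0,1]$ be finite grids with mesh tending to zero. Let each contain $0$, $1$ and the offer $x_0$ from the proof of Lemma 1(c). Let $H_k$ be the law of $(1+U/k)c$, where $U$ is an independent uniform variable on $[0,1]$. Then $H_k$ is continuous on $[0,\infty)$, $H_k(0)=\lambda$, $H_k\le H$, and $H_k\to H$ weakly.

Consider the game in which values are revealed, and each positive value $v$ is assigned an offer in $X_k\cap[0,v]$. If the grid points are $0=\xi_0<\xi_1<\cdots$, then (1) becomes

$$D(x)=H_k(C(x))T(x)+\sum_{0<\xi_l\le x}B(Q(\xi_l))\big[H_k(C(\xi_{l-1}))-H_k(C(\xi_l))\big]+\frac{1-H_k(C(0))}{n}.$$

This is continuous in the offer distribution.

Following Milgrom and Weber (1985), represent a strategy by a measure on pairs $(v,x)$ whose first marginal is $F$ restricted to $(0,1]$. These measures form a weakly compact convex set. The best-response correspondence has nonempty convex values and a closed graph. By Glicksberg's (1952) theorem, such a correspondence has a fixed point, which we call $\eta_k$.

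For Proposition 2, instead let $X_k=[0,1]$, and let $\eta_k$ be the equilibrium under the given $H_k$. The rest of the argument covers both sequences.

In both cases, the proof of Lemma 1(c) gives $P_k(v)\ge\varepsilon_0v$, with one $\varepsilon_0>0$ for all large $k$. Pass to a subsequence along which $\eta_k\to\eta$ weakly and $\beta_k\to\beta$. The limit has the same first marginal, and $\beta\in[H(\hat c-),H(\hat c)]$.

**The limit has no atom of offers.** Otherwise, there are ranks $0<s_1<s_2<m$ for which $u_k(s_1)$ and $u_k(s_2)$ have a common limit $x^*$. Value $v(s_2)$ optimally offers $u_k(s_2)$, at a price of at least $\varepsilon_0v(s_2)>0$.

Choose $y_k\in X_k$ with $y_k>u_k(s_1)$ and $y_k\to x^*$. Put $t_k=Q_k(y_k)<s_1$. Offer $y_k$ sells to a shopper with probability at least $(1-t_k)^{n-1}$. Offer $u_k(s_2)$ does so with probability at most the average of $(1-t)^{n-1}$ over $[t_k,s_2]$. The difference is bounded away from zero, and so is the mass of shoppers. Demand from other consumers does not fall, and the required price cut tends to zero. So deviating to $y_k$ is eventually profitable, a contradiction.

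**The limit is an equilibrium.** Since the limit has no atoms, $Q_k$, $C_k$ and $q_k$ converge uniformly to $Q$, $C$ and $q$. Call $\xi\in(0,1)$ *good* if $C(\xi)$ is not a positive atom of $H$. All but countably many $\xi$ are good. By (1), $D_k(\xi_k)\to D(\xi)$ whenever $\xi_k\to\xi$ and $\xi$ is good.

Take $(v,x)$ in the support of $\eta$ with $v>0$. It is a limit of optimal pairs $(v_k,y_k)$, so $v-x\ge\varepsilon_0v>0$. Comparing with good points just above $x$, and using right-continuity, gives $\limsup_kD_k(y_k)\le D(x)$. For any good $\xi<v$, choose $\xi_k\in X_k$ with $\xi_k\to\xi$. Then

$$(v-\xi)D(\xi)=\lim_k\,(v_k-\xi_k)D_k(\xi_k)\le\limsup_k\,(v_k-y_k)D_k(y_k)\le(v-x)D(x).$$

Right-continuity extends this inequality to every $\xi\in[0,v)$. Thus the offers in $\eta$ are optimal and carry positive prices. Full disclosure is optimal because $P$ is convex. So $\eta$ is an equilibrium, which proves Theorem 1(a).

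For Proposition 2, every subsequential limit of the equilibria under $H_k$ is an equilibrium under $H$. By Theorem 1(c), the whole sequence converges. ∎
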